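\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Stationary polyharmonic maps]{Failure of unique continuation and of partial regularity for stationary polyharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smooth polyharmonic maps of order $k$ (briefly, $k$-harmonic maps) satisfy the unique continuation principle. For $k=1$ the principle extends to stationary weak solutions, because their singular sets are small. We show that the situation is different for every $k\geq2$, and in particular for intrinsic biharmonic maps. On Euclidean domains of dimension $m\geq 2k+2$, and for suitable closed targets, we prove that: (i) a stationary $k$-harmonic map can coincide with a harmonic map on an open set without being harmonic; (ii) the singular set of a stationary $k$-harmonic map can have positive Lebesgue measure; (iii) even smooth $k$-harmonic maps satisfy neither a small energy estimate nor a monotonicity formula. The same holds for the higher order energies of Eells and Sampson.
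\end{abstract}
\maketitle

\section{Introduction and results}

A map $\varphi\colon (M^m,g)\to (N,h)$ between Riemannian manifolds is \emph{harmonic} if it is a critical point of $E_1(\varphi)=\frac12\int_M|d\varphi|^2$, that is, if its tension field $\tau(\varphi)=\operatorname{Tr}\nabla d\varphi$ vanishes. The critical points of $E_2(\varphi)=\frac12\int_M|\tau(\varphi)|^2$ are the (intrinsic) \emph{biharmonic maps}. More generally, a $k$-\emph{harmonic map} is a critical point of $E_k$, where for $s\ge1$
\begin{equation}\label{Ek}
E_{2s}(\varphi)=\frac12\int_M|\bar\Delta^{s-1}\tau(\varphi)|^2,\qquad
E_{2s+1}(\varphi)=\frac12\int_M|\bar\nabla\bar\Delta^{s-1}\tau(\varphi)|^2 .
\end{equation}
Here $\bar\nabla$ is the connection of $\varphi^{-1}TN$ and $\bar\Delta=\operatorname{Tr}\bar\nabla^2$. All our domains will be flat. Write $\varphi_i=\partial_i\varphi$ and $T_a=\bar\Delta^a\tau(\varphi)$, and let $R$ be the curvature tensor of $N$. For $k\ge2$ the Euler--Lagrange equation of $E_k$ is (see \cite{Ma,BMOR})
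\begin{equation}\label{EL}
0=\tau_k(\varphi):=\bar\Delta T_{k-2}+R(T_{k-2},\varphi_i)\varphi_i-\sum_{a+c=k-3}R(\bar\nabla_iT_a,T_c)\varphi_i ,
\end{equation}
where $a,c\geq0$, so that the last sum is empty for $k=2$.

Unique continuation is expected to hold for the elliptic equations of geometry (see Kazdan \cite{Ka}). For smooth maps on connected domains it was proved by Sampson \cite{Sa} when $k=1$, by Branding and Oniciuc \cite{BO} when $k=2$, and by Branding, Montaldo, Oniciuc and Ratto \cite{BMOR} when $k\geq3$. Thus a smooth $k$-harmonic map which is harmonic on an open set is harmonic, and two smooth $k$-harmonic maps which agree on an open set are equal. In this paper we ask whether these are properties of the critical points of $E_k$ in the Sobolev space $W^{k,2}$.

Let $M\subset\R^m$ be a bounded Lipschitz domain, and let $N$ be closed and isometrically embedded in $\R^L$, with nearest point projection $\Pi$. By the Gagliardo--Nirenberg inequalities, $E_k$ is defined and finite on $W^{k,2}(M,N)$. A map in this space is \emph{stationary $k$-harmonic} if
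\begin{equation}\label{stationary}
\frac{d}{ds}\Big|_{s=0}E_k\big(\Pi(\varphi+s\phi)\big)=0\qquad\text{and}\qquad
\frac{d}{ds}\Big|_{s=0}E_k\big(\varphi\circ(\mathrm{id}+sX)\big)=0
\end{equation}
for all $\phi\in C_c^\infty(M,\R^L)$ and $X\in C_c^\infty(M,\R^m)$. Its \emph{singular set} is the complement of the largest open set on which it is smooth.

For $k=1$ the first condition alone is very weak. Rivi\`ere \cite{Ri} found solutions which are discontinuous everywhere, and Ziener \cite{Zi} recently found nonconstant solutions with constant trace. The second condition gives a monotonicity formula. With its help, Evans \cite{Ev} and Bethuel \cite{Be} proved that the singular set is $\mathcal H^{m-2}$-null; it can have dimension $m-2$ \cite{JLY}. Such a set does not disconnect the domain, so Sampson's theorem holds for stationary harmonic maps.

There is a parallel theory for the extrinsic bienergy $\int|\Delta\varphi|^2$, where the singular set is $\mathcal H^{m-4}$-null. It is due to Chang, Wang and Yang \cite{CWY}, Wang \cite{Wa}, Angelsberg \cite{An} and Struwe \cite{St}. The functional $\int|\nabla d\varphi|^2$ was studied by Moser \cite{Mo} and Scheven \cite{Sche}. For energies of higher order, regularity results are available in the critical dimension \cite{GS} and under additional Morrey and integrability hypotheses \cite{AP}.

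We prove that there is no such theory for $E_k$ when $k\geq2$ and $m\ge 2k+2$. Points of $\R^m$ are written $x=(t,y)\in\R\times\R^{m-1}$. Our first result concerns smooth maps.

\begin{Theorem}\label{Th-tube}
Let $k\geq2$ and $m\geq3$. There exist a closed Riemannian manifold $N$ and a smooth $k$-harmonic map $W\colon\R^m\to N$ with $E_k(W)\neq0$, which is periodic in $t$ and converges to a constant, exponentially and with all its derivatives, as $|y|\to\infty$.

If $m\geq2k+2$, then as $\ell\to0$ the smooth $k$-harmonic maps $W(\cdot/\ell)$ converge to a constant strongly in $W^{k,2}_{\rm loc}$, but not locally uniformly.
\end{Theorem}

Hence Schoen's small energy estimate for smooth harmonic maps \cite{Scho} has no analogue for $E_k$. Moreover, for $m\geq2k+2$ the scale invariant energy $r^{2k-m}E_k(W|_{B_r})$ is positive for large $r$ and tends to zero as $r\to\infty$. So do the quantities $r^{2j-m}\int_{B_r}|\nabla^jW|^2$, $1\leq j\le k$. This excludes a monotonicity formula, even one with lower order terms.

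Our main result is the following. Let $B$ be the open unit ball of $\R^{m-1}$.

\begin{Theorem}\label{Th-main}
Let $k\geq2$, $m\geq2k+2$ and $M=(-1,1)\times B$, and let $D\subset B$ be any nonempty open set. There exist a closed smooth Riemannian manifold $(N,h)$, a totally geodesic embedding $\bar\varphi\colon M\to N$ and a stationary $k$-harmonic map $\varphi\colon M\to N$ such that:
\begin{itemize}
\item[(i)] $\varphi=\bar\varphi$ outside $(-1,1)\times D$;
\item[(ii)] $\varphi$ is smooth and not harmonic on $(-1,1)\times D$;
\item[(iii)] the singular set of $\varphi$ is $M\cap(\R\times\partial D)$, and $\varphi$ is discontinuous at each of its points;
\item[(iv)] $\varphi\in W^{j,p}(M,N)$ for all integers $j\ge1$ and all $p\ge1$ with $jp<m-1$.
\end{itemize}
\end{Theorem}

Taking for $D$ a half ball, or a dense open subset of $B$ of small measure, we obtain:

\begin{Cor}\label{Cor}
Let $k\geq2$ and $m\geq2k+2$. For suitable closed targets:
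\begin{itemize}
\item[(a)] a stationary $k$-harmonic map can be harmonic on an open set without being harmonic;
\item[(b)] two different stationary $k$-harmonic maps can agree on an open set;
\item[(c)] the singular set of a stationary $k$-harmonic map can fill a proportion of the volume of $M$ arbitrarily close to $1$.
\end{itemize}
\end{Cor}

By (iv), these maps are much more regular than stationarity requires. For instance, they belong to $W^{2k,2}$ when $m\geq4k+2$.

The partial regularity theorem of \cite{Wa} is stated for the intrinsic bienergy as well as for the extrinsic one. Corollary \ref{Cor} shows that the intrinsic statement does not hold for $m\geq6$. What fails is the monotonicity formula, which was established in \cite{CWY,An} for the extrinsic energy. Remark \ref{Rem-Poh} exhibits the curvature term responsible for this. The extrinsic results, and regularity under smallness of Morrey norms, are not affected.

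Our targets are constructed for the purpose. We make no claim about round spheres, real analytic targets or minimizers, and we leave the dimension $m=2k+1$ open.

In the proofs we choose the map first and the metric of the target afterwards. This is a familiar way to build counterexamples (see \cite{JK,Wh,Si}). The obstruction to it is the conservation law for the stress-energy tensor (see \cite{Br} for $E_k$). Our main observation is that, for $k\geq2$, an arbitrary trace-free tensor can be added to the stress by changing the first derivatives of the target metric. So the whole trace of the stress can be directed along a line, and this gives the tube $W$. We then fill $\R\times D$ with thinner and thinner copies of $W$, and cancel their tails by very small sources placed inside the copies. The use of concentrated sources to defeat unique continuation goes back to work on linear equations, such as that of Kenig and Nadirashvili \cite{KN}. In Section \ref{Sec-ES} we extend both theorems to the energies of Eells and Sampson.

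We use the following conventions. The curvature is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and $\Delta=\sum\partial_i^2$. Our Laplacians have the opposite sign to those in \cite{BMOR}, and our $\tau_k$ differs from theirs by $(-1)^{k-1}$. As coordinate indices, $i,j,l$ run from $0$ to $m-1$, with $x^0=t$, and $\alpha,\beta$ run from $1$ to $m-1$. Repeated coordinate indices are summed. The Euclidean metric is denoted by $\delta$ or by a dot. In any dimension, $\chi$ is a radial cut-off function which equals $1$ on $\bar B_{1/2}$ and has compact support in $B_1$.

\section{Proof of the main results}

Let $\Omega$ be an open subset of $\R^m$ or of $\s^1\times\R^{m-1}$. By analogy with the free maps of Nash and Gromov, we call a smooth map $\varphi\colon\Omega\to\R^n$ \emph{$k$-free} if the vectors
\begin{equation}\label{list}
\partial_i\Delta^a\varphi\quad(0\le i\le m-1,\ 0\leq a\leq k-2),\qquad \Delta^a\varphi\quad(1\leq a\leq k-1)
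\end{equation}
are linearly independent at every point. A \emph{dual system} for $\varphi$ consists of smooth fields of covectors $\theta^0,\dots,\theta^{m-1},\nu$ along $\varphi$ such that $\theta^j$ takes the value $1$ on $\varphi_j$, $\nu$ takes the value $1$ on $\Delta^{k-1}\varphi$, and each of them annihilates all the other vectors in \eqref{list}. The \emph{canonical} dual system also annihilates the orthogonal complement of these vectors. It is a smooth function of the $(2k-2)$-jet of $\varphi$.

The first lemma solves the tangential part of \eqref{EL}, and the second solves the normal part.

\begin{Lem}\label{Lem-tan}
Let $\varphi\colon\Omega\to\R^n$ be a $k$-free embedding with image $\Sigma$ and dual system $\theta^j,\nu$. Let $b=(b_{ij})$ be a smooth field of trace-free symmetric matrices such that
\begin{equation}\label{div-b}
2\,\partial_ib_{il}=\Delta^k\varphi\cdot\varphi_l .
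\end{equation}
Let $h$ be a metric near $\Sigma$ which satisfies, at the points of $\Sigma$,
\begin{equation}\label{jet}
h=\delta,\qquad \partial_Zh=-2\,\nu(Z)\,b_{ij}\,\theta^i\otimes\theta^j\quad\text{for all }Z\in\R^n .
\end{equation}
Then, with respect to $h$, the field $\tau_k(\varphi)$ is normal to $\Sigma$. Moreover $T_a=\Delta^{a+1}\varphi$ for $0\le a\leq k-2$, and
\begin{equation}\label{flat}
\bar\nabla_iT_a=\partial_iT_a,\qquad R(\varphi_i,\varphi_j)T_a=0\qquad\text{for }0\leq a\leq k-3 .
\end{equation}
\end{Lem}

\begin{proof}
Since $\nu(\varphi_i)=0$, the formula for the Christoffel symbols and \eqref{jet} give
\begin{equation}\label{conn}
(\bar\nabla_iV-\partial_iV)\cdot Z=b_{ij}\big(\theta^j(V)\nu(Z)-\nu(V)\theta^j(Z)\big)
\end{equation}
for every vector field $V$ along $\varphi$. Taking $V=\varphi_i$ and using $b_{ii}=0$, we find $\tau(\varphi)=\Delta\varphi$.

Suppose that $a\leq k-3$ and $T_a=\Delta^{a+1}\varphi$. Then $T_a$ and $\partial_jT_a$ are annihilated by the whole dual system. By \eqref{conn}, $\bar\nabla_jT_a=\partial_jT_a$ and $\bar\nabla_i\bar\nabla_jT_a=\partial_i\partial_jT_a$. By induction we obtain \eqref{flat} and the formula for $T_a$.

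By \eqref{flat} and the symmetries of $R$, for $a+c=k-3$ we have
\[
R(\bar\nabla_iT_a,T_c)\varphi_i\cdot\varphi_l=-R(\varphi_i,\varphi_l)T_c\cdot\bar\nabla_iT_a=0 .
\]
So the last sum in \eqref{EL} is normal. Put $T=T_{k-2}=\Delta^{k-1}\varphi$. Commuting derivatives gives $\bar\Delta\varphi_l+R(\varphi_l,\varphi_i)\varphi_i=\bar\nabla_l\tau(\varphi)$, and therefore
\[
\tau_k(\varphi)\cdot\varphi_l=\partial_i\big(\bar\nabla_iT\cdot\varphi_l-T\cdot\bar\nabla_i\varphi_l\big)+T\cdot\bar\nabla_l\tau(\varphi).
\]
Since $\nu(T)=1$ and $\theta^j(T)=\theta^j(\Delta\varphi)=0$, equation \eqref{conn} yields
\[
\bar\nabla_iT\cdot\varphi_l=\partial_iT\cdot\varphi_l-b_{il},\qquad
T\cdot\bar\nabla_i\varphi_l=T\cdot\partial_i\varphi_l+b_{il},\qquad
T\cdot\bar\nabla_l\tau(\varphi)=T\cdot\Delta\varphi_l .
\]
Hence $\tau_k(\varphi)\cdot\varphi_l=\Delta T\cdot\varphi_l-2\partial_ib_{il}$, which vanishes by \eqref{div-b}.
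\end{proof}

\begin{Lem}\label{Lem-nor}
In the situation of Lemma \ref{Lem-tan}, let $Y=\tau_k(\varphi)$ and define a covector along $\varphi$ by
\[
\zeta(Z)=Y\cdot Z-\tfrac12\,(Y\cdot T_{k-2})\,\nu(Z).
\]
Let $s,s'$ be smooth functions near $\Sigma$ which vanish on $\Sigma$ and satisfy $ds=\nu$ and $ds'=\zeta$ there. Extend the $\theta^j$ smoothly. Then $\varphi$ is $k$-harmonic for the metric
\[
h'=h+\frac2m\,s\,s'\,\theta^j\otimes\theta^j,
\]
which still satisfies \eqref{jet}.
\end{Lem}

\begin{proof}
The functions $s,s'$ exist because $\nu$ and $\zeta$ annihilate $T\Sigma$. The tensor $\gamma=h'-h$ and its first derivatives vanish on $\Sigma$. So \eqref{jet} and the connection along $\varphi$ are unchanged, and on $\Sigma$
\[
(R'-R)(A,A')V\cdot Z=\tfrac12\big(\partial^2_{A,V}\gamma(A',Z)+\partial^2_{A',Z}\gamma(A,V)-\partial^2_{A,Z}\gamma(A',V)-\partial^2_{A',V}\gamma(A,Z)\big).
\]
The Hessian of $ss'$ on $\Sigma$ is $H=\nu\otimes\zeta+\zeta\otimes\nu$, and $H(\varphi_i,\cdot)=0$. Therefore
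\[
(R'-R)(A,A')\varphi_i\cdot Z=\frac1m\big(H(A',Z)\,\theta^i(A)-H(A,Z)\,\theta^i(A')\big).
\]
This vanishes for $(A,A')=(\bar\nabla_iT_a,T_c)$ with $a+c=k-3$. For $(A,A')=(T_{k-2},\varphi_i)$, the sum over $i$ is $-H(T_{k-2},Z)=-Y\cdot Z$. By \eqref{EL}, the $k$-tension field for $h'$ is $Y-Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-tube}]
Let $\mathcal L=\Delta_y-1$ on $\R^{m-1}$, and let $G$ be the Bessel kernel with Fourier transform $(1+|\xi|^2)^{-k}$. It is positive and radial. Away from the origin it is real analytic, has negative radial derivative and satisfies $\mathcal L^kG=0$. All its derivatives are $O(e^{-|y|/2})$ at infinity. Choose a smooth positive radial function $\tilde G$, with negative radial derivative for $y\ne0$, which equals $G$ for $|y|\geq1/2$. For an integer $n_0\geq1$ put
\[
\Phi=\big(\tilde G,\ \nabla\tilde G,\ \dots,\ \nabla^{n_0}\tilde G,\ \chi,\ \chi\, y,\ \dots,\ \chi\, y^{\otimes(2k-2)}\big)\colon\R^{m-1}\to\R^q,
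\]
and define
\[
W(t,y)=e^{\mathrm it}\,\Phi(y)\in\mathbb C^q=\R^n .
\]
Then $\Delta^aW=e^{\mathrm it}\mathcal L^a\Phi$. In particular $\Delta^kW=0$ for $|y|\geq1$.

We claim that, for $n_0$ large and $|y|\leq m$, no nonzero real polynomial $P$ of degree at most $2k-2$ satisfies $P(\partial)\Phi(y)=0$. For $|y|\leq1/2$ this follows from the polynomial components of $\Phi$. Let $|y|\geq1/2$, and suppose that all derivatives of $P(\partial)G$ vanish at $y$. By analyticity, the distribution $P(\partial)G$ is supported at the origin. So $P(\mathrm i\xi)(1+|\xi|^2)^{-k}$ is a polynomial, which forces $P=0$. As $P$ ranges in a finite dimensional space, some finite $n_0$ works at $y$, and hence near $y$. The claim follows by compactness.

Up to the factor $e^{\mathrm it}$, the vectors \eqref{list} for $W$ are
\[
\mathrm i\,\mathcal L^a\Phi,\quad \partial_\alpha\mathcal L^a\Phi\quad(0\leq a\leq k-2),\qquad \mathcal L^a\Phi\quad(1\leq a\leq k-1).
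\]
By the claim, $W$ is $k$-free for $|y|\leq m$. It is also injective on $\s^1\times\R^{m-1}$ and never zero. Indeed, $e^{\mathrm it}\tilde G(y)$ determines $e^{\mathrm it}$ and $|y|$, and then $\nabla\tilde G(y)$ determines $y$.

Next we solve \eqref{div-b}. The vector field $X_l=\Delta^kW\cdot\partial_lW$ does not depend on $t$, and $X_0=0$ because $\Phi$ is real. Since $\Phi$ is equivariant for an orthogonal representation of $O(m-1)$, the field $(X_\alpha)$ is radial. It vanishes for $|y|\geq1$. Hence $X_\alpha=\partial_\alpha f$ for a smooth radial function $f(y)$ which vanishes for $|y|\geq1$. So
\begin{equation}\label{model-b}
b=\tfrac12\,f(y)\operatorname{diag}(1-m,1,\dots,1)
\end{equation}
is a trace-free solution of \eqref{div-b}.

Let $\Sigma=W(\{|y|<2\})$, with the canonical dual system. Extend all fields to a tubular neighbourhood of $\Sigma$ so that they are constant on its fibres, and take $s,s'$ linear on the fibres. The metric $\delta-2s\,b_{ij}\theta^i\otimes\theta^j$ satisfies \eqref{jet}. Lemma \ref{Lem-nor} then gives a metric $\delta+\gamma$ near $\Sigma$ for which $W$ is $k$-harmonic. The tensor $\gamma$ vanishes on $\Sigma$ and on the fibres over $|y|>1$.

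The compact sets
\[
W(\{|y|\leq1\})\qquad\text{and}\qquad \mathcal F=W(\{|y|\geq2\})\cup\{0\}
\]
are disjoint. Multiply $\gamma$ by a cut-off function which equals $1$ near the first set and is supported in a sufficiently small neighbourhood of it. We obtain a Riemannian metric $h_0$ on $\R^n$ with the following properties:
\begin{itemize}
\item $h_0=\delta$ outside a compact set $\mathcal K$ disjoint from $\mathcal F$;
\item $h_0$ satisfies \eqref{jet} along $W$ for $|y|\leq m$, with $b$ as in \eqref{model-b};
\item $W\colon\R^m\to(\R^n,h_0)$ is $k$-harmonic.
\end{itemize}
Identifying opposite faces of a large cube gives a closed target $N$. By Lemma \ref{Lem-tan} and $k$-freeness, the integrand of $E_k(W)$ is positive for $|y|\le m$.

Finally, on a bounded set the integral of $|\nabla^j(W(\cdot/\ell))|^p$ is $O(\ell^{m-1-jp})$, while $W(0/\ell)=W(0)\neq0$. This proves the last assertion.
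\end{proof}

\begin{Rem}\label{Rem-Poh}
Let $k=2$. Since $W$ is critical under dilations of $y$, an integration by parts on $\s^1\times\R^{m-1}$ gives
\[
\frac{m-5}4\int|\tau(W)|^2+\int|\bar\nabla\partial_tW|^2=\int\langle R(\partial_tW,\partial_iW)\partial_iW,\partial_tW\rangle .
\]
For the extrinsic bienergy the same computation gives $\frac{m-5}4\int|\Delta W|^2+\int|\nabla\partial_tW|^2=0$, which excludes such a map when $m\geq6$. Thus it is the positive curvature of the target that allows the tube to exist.
\end{Rem}

For the main theorem we also need to solve \eqref{div-b} in a thin tube without any symmetry. No moment conditions appear, because nothing is imposed at the ends of the tube.

\begin{Lem}\label{Lem-div}
Let $m\geq3$, $0<\ell\leq1$ and $Q=[-2,2]\times[-\ell,\ell]^{m-1}$. Let $X$ be a smooth vector field on $[-2,2]\times\R^{m-1}$ supported in $Q$. Then there is a smooth trace-free symmetric field $b$, supported in $Q$, with $\partial_ib_{il}=X_l$. For each $a$ there are constants $C,A$, depending only on $a$ and $m$, such that $\|b\|_{C^a}\leq C\ell^{-A}\|X\|_{C^A}$.
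\end{Lem}

\begin{proof}
Let $I$ denote integration from $0$ to $t$. Given a symmetric block $(b_{\alpha\beta})$, put
\[
b_{0\alpha}=b_{\alpha0}=I(X_\alpha-\partial_\beta b_{\alpha\beta}),\qquad b_{00}=I(X_0-\partial_\alpha b_{0\alpha}).
\]
Then $\partial_ib_{il}=X_l$, and $b$ is trace-free if and only if
\begin{equation}\label{trace}
b_{\alpha\alpha}+I^2\partial_\alpha\partial_\beta b_{\alpha\beta}=f,\qquad f:=I^2\partial_\alpha X_\alpha-IX_0 .
\end{equation}
Let $\eta(y)$ be a fixed bump function, rescaled to have support in $[-\ell,\ell]^{m-1}$ and integral $1$, and let $c(t)=\int f\,dy$. The function $f-c\eta-(I^2c)\,\partial_1^2\eta$ has zero integral in $y$. By the Poincar\'e lemma on a cube, it equals $\partial_\alpha g_\alpha$, where the $g_\alpha$ are supported in $Q$ and are given by iterated integrals.

For each $\alpha$ choose $\alpha'\in\{1,\dots,m-1\}$ different from $\alpha$. Let $S^{(\alpha)}$ be the symmetric matrix whose only nonzero entries are (no summation)
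\[
S^{(\alpha)}_{\alpha'\alpha'}=\partial_\alpha g_\alpha,\qquad S^{(\alpha)}_{\alpha\alpha'}=S^{(\alpha)}_{\alpha'\alpha}=-\tfrac12\partial_{\alpha'}g_\alpha .
\]
Its double divergence vanishes. Hence the block $c\eta\,e_1\otimes e_1+\sum_\alpha S^{(\alpha)}$ solves \eqref{trace}. Each operation used loses finitely many derivatives and powers of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-main}]
We keep $W$, $h_0$, $\mathcal K$ and $\mathcal F$ from the proof of Theorem \ref{Th-tube}.

\smallskip
\textbf{Step 1: the tubes.} Let $U=\R\times D$. For $x=(t,y)\in U$ put
\[
\rho=\operatorname{dist}(y,\partial D)\leq1,\qquad r=\frac{\rho^2}{10\Lambda},\qquad \ell=\eps\exp(-\rho^{-1/2}).
\]
The number $\Lambda\geq16$ depends only on $m,k$ and is fixed in Lemma \ref{Lem-lin} below. The number $\eps\in(0,1)$ will be taken small, and constants never depend on it. If $|x'-x|\leq\Lambda r(x)$, then $x'\in U$ and $|1/\rho(x')-1/\rho(x)|\leq1/9$. Consequently
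\begin{equation}\label{slow}
\text{$r$, $\ell$ and $e^{1/\rho}$ differ at $x$ and $x'$ by a factor of at most $2$.}
\end{equation}
We also have $r\geq c\,\ell^{1/2}$ for some $c>0$. So we may assume that $r\geq4m\ell$ on $U$.

Choose a maximal family of points $y_\mu\in D$ such that the balls $B(y_\mu,r(y_\mu))$ are disjoint. Write $r_\mu=r(y_\mu)$ and $\ell_\mu=\ell(y_\mu)$. The family is locally finite in $D$. By maximality and \eqref{slow},
\begin{equation}\label{net}
\text{for each $y\in D$ there is $\mu$ with $|y-y_\mu|\leq3r(y)$.}
\end{equation}
Comparing volumes gives $\sum r_\mu^{m-1}\leq1$. Since $\ell^\lambda\leq C_\lambda r^{m-1}$, it follows that
\begin{equation}\label{sum}
\sum_\mu\ell_\mu^\lambda<\infty\qquad\text{for every }\lambda>0 .
\end{equation}
We put
\[
Z_\mu(c)=\R\times B(y_\mu,c\,\ell_\mu),\qquad W^\mu(t,y)=W\Big(\frac t{\ell_\mu},\frac{y-y_\mu}{\ell_\mu}\Big),\qquad\chi_\mu(y)=\chi\Big(\frac{y-y_\mu}{r_\mu}\Big).
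\]

Let $f$ be a smooth function on a subset of $U$, depending on $\eps$. We call $f$ \emph{negligible} if $|\nabla^af|\leq C_{a,A}\,\ell^A$ for all $a$ and $A$. We call it \emph{moderate} if for each $a$ there is $A$ with $|\nabla^af|\leq C_a\ell^{-A}$. For functions defined tube by tube, the constants must be independent of $\mu$. The product of a moderate function and a negligible one is negligible. Since $\ell$ vanishes to infinite order in $\rho$, a negligible function on $U$ extends by zero to a smooth function on $\R^m$, which tends to zero in $C^\infty$ as $\eps\to0$.

\smallskip
\textbf{Step 2: the map.} Let $\psi(t)$ be a cut-off function with compact support which equals $1$ on $[-2,2]$. The error made in truncating the maps $W^\mu$ is
\[
F=\psi\sum_\mu\big(\Delta^k(\chi_\mu W^\mu)-\chi_\mu\Delta^kW^\mu\big).
\]
It is supported where $r_\mu/2\leq|y-y_\mu|\leq r_\mu$ for some $\mu$. By the exponential decay of $W$,
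\[
|\nabla^aF|\leq C_a\,\ell^{-2k-a}\exp(-c\,\ell^{-1/2}).
\]
So $F$ is negligible. Define the weighted norm $\|f\|=\int_Ue^{1/\rho}|f|$. Since $1/\rho\leq(\log\ell)^2$, we also have $\|F\|\leq C_A\eps^A$ for every $A$. Therefore
\begin{equation}\label{weight}
e^{-1/\rho}\,\|F\|\leq C_A\,\ell^A\qquad\text{for every }A .
\end{equation}
We now move this error into the tubes.

\begin{Lem}\label{Lem-lin}
There is a negligible map $v\colon U\to\R^n$ such that $\Delta^kv=F$ outside $\bigcup_\mu Z_\mu(1)$.
\end{Lem}

\begin{proof}
Let $\Gamma=c_{m,k}|x|^{2k-m}$ be the fundamental solution of $\Delta^k$. For $x=(t,y)\in U$, choose $\mu$ as in \eqref{net}, measurably in $y$. Let $\omega_x\geq0$ be a standard mollifier with centre $(t,y_\mu)$ and radius $\ell_\mu$. It is supported in $B(x,4r)$, where $r=r(x)$. With $\delta_x$ the Dirac mass at $x$, define $K_x$ and $Q_x$ by
\[
K_x=\chi\Big(\frac{\,\cdot-x}{\Lambda r}\Big)\;\Gamma*(\delta_x-\omega_x),\qquad \Delta^kK_x=\delta_x-\omega_x-Q_x .
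\]
Then $\|K_x\|_{L^1}\leq C$, and $Q_x$ is supported where $\Lambda r/2\leq|x'-x|\leq\Lambda r$. Since $\delta_x-\omega_x$ has total mass zero, on this annulus
\[
|\nabla^a\Gamma*(\delta_x-\omega_x)|\leq C_a\,r\,(\Lambda r)^{2k-m-a-1}.
\]
Hence $\|Q_x\|_{L^1}\leq C_0/\Lambda$, where $C_0$ depends only on $m$ and $k$. We fix $\Lambda=\max\{16,4C_0\}$.

By \eqref{slow}, the operator $\mathcal Qf=\int_Uf(x)Q_x\,dx$ satisfies $\|\mathcal Qf\|\leq\frac12\|f\|$. Put
\[
f=(1-\mathcal Q)^{-1}F,\qquad v=\int_Uf(x)K_x\,dx,\qquad g=\int_Uf(x)\,\omega_x\,dx .
\]
Then $\|f\|\leq2\|F\|$, $\|v\|\leq C\|F\|$ and $\Delta^kv=F-g$ in $U$. The function $g$ vanishes outside $\bigcup Z_\mu(1)$, and by \eqref{slow}
\[
|\nabla^ag|\leq C_a\,\ell^{-m-a}e^{-1/\rho}\|F\| .
\]
So $g$ is negligible by \eqref{weight}. Finally, interior estimates on the ball $B'=B(x,r)$ give
\[
|\nabla^av(x)|\leq C_a\,r^{-m-a}\big(\|v\|_{L^1(B')}+\|F-g\|_{C^a(B')}\big).
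\]
Here $r\geq\ell$ and $\|v\|_{L^1(B')}\leq Ce^{-1/\rho}\|F\|$. So $v$ is negligible too.
\end{proof}

We extend $v$ by zero and define
\[
w=\sum_\mu\chi_\mu W^\mu-v,\qquad \varphi(x)=(w(x),x)\in\R^n\times\R^m,\qquad\bar\varphi(x)=(0,x).
\]
From now on $|t|\leq2$. For small $\eps$, the map $w$ has the following properties in $U$.
\begin{itemize}
\item[(a)] $\Delta^kw=0$ outside $\bigcup Z_\mu(1)$.
\item[(b)] Outside $\bigcup Z_\mu(2)$, the values of $w$ are uniformly close to $\mathcal F$, and so they avoid $\mathcal K$.
\item[(c)] On $Z_\mu(m)$ we have $w=W^\mu-v$. There $w$ is $k$-free, and its canonical dual system $\theta^j,\nu$ is moderate and differs from that of $W^\mu$ by a negligible amount.
\end{itemize}
To see (c), rescale $Z_\mu(m)$ by $1/\ell_\mu$. Then $w$ becomes a negligible perturbation of $W$, and the jets of $W$ over $\s^1\times\bar B_m$ form a compact set of $k$-free jets.

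\smallskip
\textbf{Step 3: the metric.} We use coordinates $(z,x)$ on $\R^n\times\R^m$ and start from the product metric $h_0\oplus\delta$. For this metric, $\tau_k(\varphi)$ vanishes in $U\setminus\bigcup Z_\mu(2)$, by (a) and (b). It is negligible on the tubes $Z_\mu(m)$. Indeed, the map $(W^\mu,x)$ is $k$-harmonic and moderate, $v$ is negligible, and $\tau_k$ is a polynomial in the derivatives of the map with smooth coefficients. We remove this error by two negligible corrections of the metric on each tube.

Let $b^\mu=\ell_\mu^{-2k}\,b((y-y_\mu)/\ell_\mu)$, with $b$ as in \eqref{model-b}. It solves \eqref{div-b} for $W^\mu$, and $h_0$ satisfies \eqref{jet} along $W^\mu$ with $b^\mu$ in place of $b$. On $Z_\mu(m)$, the vector field
\[
X_l=\tfrac12\big(\Delta^kw\cdot\partial_lw-\Delta^kW^\mu\cdot\partial_lW^\mu\big)
\]
is negligible and vanishes outside $Z_\mu(1)$. We add to $b^\mu$ the field given by Lemma \ref{Lem-div}. This yields a trace-free symmetric $\hat b$ on $Z_\mu(m)$, vanishing outside $Z_\mu(m-1)$, such that $\hat b-b^\mu$ is negligible and
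\[
2\,\partial_i\hat b_{il}=\Delta^kw\cdot\partial_lw=\Delta^k\varphi\cdot\varphi_l .
\]
Note that $\varphi$ is a $k$-free embedding on $Z_\mu(m)$, and that $\theta^j,\nu$, pulled back from the first factor, form a dual system for it.

For $x\in Z_\mu(m)$ write $Z=z-w(x)$, and define a symmetric bilinear form on the first factor by
\[
\gamma_1(z,x)=\delta-h_0(w)-(\partial_Zh_0)(w)-2\,\nu(Z)\,\hat b_{ij}\,\theta^i\otimes\theta^j ,
\]
where $w,\nu,\hat b,\theta^i$ are evaluated at $x$. This expression is affine in $z$. It vanishes identically when $w,\hat b$ and the dual system are replaced by $W^\mu,b^\mu$ and the canonical dual system of $W^\mu$. So its coefficients are negligible, by (c). By (b), it vanishes for $x\notin Z_\mu(m-1)$, and we extend it by zero.

The metric $h_1=(h_0\oplus\delta)+\gamma_1$ equals $\delta$ on the graph of $w$. It satisfies the second equation of \eqref{jet}, with $\hat b$, in the $z$-directions by construction. In the directions tangent to the graph both sides of that equation vanish. Hence Lemmas \ref{Lem-tan} and \ref{Lem-nor} apply on each $Z_\mu(m)$.

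The field $Y=\tau_k(\varphi)$, computed for $h_1$, is negligible and vanishes outside $\bigcup Z_\mu(m-1)$. The same is then true of the covector $\zeta$. In Lemma \ref{Lem-nor} we may take $s=\nu(Z)$ and $s'=\zeta(Z,0)$. We obtain a second correction
\[
\gamma_2(z,x)=\frac2m\,\nu(Z)\,\zeta(Z,0)\,\theta^j\otimes\theta^j,
\]
which is a polynomial in $z$ with negligible coefficients. The map $\varphi$ is $k$-harmonic on $(-2,2)\times D$ for $h_1+\gamma_2$.

Choose $\sigma\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ near $W(\{|y|\leq m\})$, and $\psi_1\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Put
\[
h=(h_0\oplus\delta)+\sigma(z)\,\psi_1(t)\,(\gamma_1+\gamma_2).
\]
Because the coefficients are negligible, the last term is smooth on all of $\R^n\times\R^m$ and tends to zero in $C^\infty$ as $\eps\to0$. We fix $\eps$ so small that $h$ is positive definite, that $\sigma=1$ near every $w(Z_\mu(m))$, and that $-v$ takes values outside $\mathcal K\cup\operatorname{supp}\sigma$. Then $\varphi$ is $k$-harmonic on $(-1,1)\times D$ for $h$.

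The metric $h$ is Euclidean outside a compact set and near $\{0\}\times\R^m$. Identifying opposite faces of a large cube, we obtain a closed manifold $(N,h)$ in which $\bar\varphi$ is totally geodesic.

\smallskip
\textbf{Step 4: conclusion.} Property (i) holds by construction. In the tubes $\tau(\varphi)=(\Delta w,0)\neq0$, which gives (ii). By \eqref{net}, every point of $\partial D$ is a limit of points $y_\mu$ with $r_\mu\to0$. On $Z_\mu(1)$ the function $|w|$ is bounded below by a positive constant, whereas $w=-v$ near $\{|y-y_\mu|=r_\mu\}$. Since $v$ tends to zero at $\R\times\partial D$, this proves (iii).

On $M$ we have $\|\nabla^j(\chi_\mu W^\mu)\|_{L^p}^p\leq C\ell_\mu^{m-1-jp}$. By \eqref{sum}, the smooth and uniformly bounded maps
\[
\varphi^J=\Big(\sum_{\mu\leq J}\chi_\mu W^\mu-v,\ x\Big)
\]
converge to $\varphi$ in $W^{j,p}(M)$ whenever $jp<m-1$. This proves (iv). Since $2k<m-1$, we have in particular
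\begin{equation}\label{conv}
\nabla^j\varphi^J\to\nabla^j\varphi\quad\text{in }L^{2k/j}(M),\qquad1\leq j\leq k .
\end{equation}

It remains to prove stationarity. Let $S_J=(-1,1)\times\bigcup_{\mu>J}B(y_\mu,r_\mu)$. Near a point of $(-1,1)\times D$ outside $S_J$ we have $\varphi^J=\varphi$, so $\tau_k(\varphi^J)=0$. Near every other point of $M$ we have $\varphi^J=(-v,x)$, with values where $h$ is Euclidean. There $\tau_k(\varphi^J)=(-\Delta^kv,0)$, and this vanishes outside $U$. Hence
\begin{equation}\label{errors}
\int_M|\tau_k(\varphi^J)|\,(1+|d\varphi^J|)\leq C\,|S_J|\longrightarrow0 .
\end{equation}
For the smooth map $\varphi^J$, the two derivatives in \eqref{stationary} are, up to sign, $\int\langle\tau_k(\varphi^J),\phi\rangle$ and $\int\langle\tau_k(\varphi^J),d\varphi^J(X)\rangle$. By \eqref{errors}, both tend to zero.

On the other hand, the integrand of $E_k(u)$ is the squared norm of a polynomial in the derivatives of $u$, each of whose terms contains $k$ derivatives in total. So, after a change of variables in the second case, both derivatives in \eqref{stationary} at a map $u\in W^{k,2}(M,N)$ are finite sums of integrals
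\[
\int_MA(x,u)\big(\nabla^{j_1}u,\dots,\nabla^{j_a}u\big),\qquad 1\le j_1,\dots,j_a\leq k,\quad j_1+\dots+j_a\leq2k,
\]
where $A$ is a multilinear form depending smoothly and boundedly on $(x,u)$. By \eqref{conv}, H\"older's inequality and dominated convergence, these integrals pass to the limit from $\varphi^J$ to $\varphi$. Hence $\varphi$ satisfies \eqref{stationary}.
\end{proof}

\begin{Rem}
(a) The manifold $N$ above is a torus whose dimension depends only on $m$ and $k$. Since the construction takes place in a Euclidean ball, it can be carried out in any closed manifold of at least that dimension.

(b) The subtorus $\{z=0\}$ of $N$ is totally geodesic. If $D$ is a half ball, it contains the image under $\varphi$ of an open set, but not the whole image. This contrasts with the theorem of \cite{BMOR} on smooth maps which send an open set into an equator of a sphere.
\end{Rem}

\section{Counterexamples for ES-$k$-harmonic maps}\label{Sec-ES}

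The higher order energies originally proposed by Eells and Sampson \cite{ES} are
\[
E_k^{ES}(\varphi)=\frac12\int_M|(d+d^*)^k\varphi|^2 .
\]
They agree with $E_k$ for $k\leq3$, but not in general (see \cite{BMOR2}). Their critical points are called ES-$k$-harmonic maps. Stationary ones are defined by \eqref{stationary} with $E_k^{ES}$ in place of $E_k$.

\begin{Theorem}\label{Th-ES}
Theorems \ref{Th-tube} and \ref{Th-main} and Corollary \ref{Cor} hold for ES-$k$-harmonic maps, with the same maps and the same targets.
\end{Theorem}

The proof does not need the Euler--Lagrange equation of $E_k^{ES}$. It rests on the following comparison.

\begin{Lem}\label{Lem-ES}
If a smooth map satisfies $R(\varphi_i,\varphi_j)T_a=0$ for $0\leq a\leq k-3$, then $E_k^{ES}$ and $E_k$ have the same integrand and the same first variation at $\varphi$.
\end{Lem}

\begin{proof}
Let $\mathcal D=d+d^*$ act on forms with values in $\varphi^{-1}TN$. Let $\mathcal D_0$ be its compression to forms of degrees $0$ and $1$, so that $\mathcal D_0=d$ on sections and $\mathcal D_0=d^*$ on $1$-forms. Both operators are formally self-adjoint, and with $\tau=\tau(\varphi)$
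\[
E_k^{ES}(\varphi)=\frac12\int_M|\mathcal D^{k-2}\tau|^2,\qquad E_k(\varphi)=\frac12\int_M|\mathcal D_0^{k-2}\tau|^2 .
\]
The hypothesis says that $d\,dT_a=0$ for $a\leq k-3$. By induction, $\mathcal D^a\tau=\mathcal D_0^a\tau$ for $0\leq a\leq2k-4$.

Along a compactly supported variation, identify the pull-back bundles by parallel transport, and denote the derivative by a dot. The first variation of $E_k^{ES}$ is
\[
\int_M\Big(\langle\dot\tau,\mathcal D^{2k-4}\tau\rangle+\sum_{a=0}^{k-3}\langle\dot{\mathcal D}\,\mathcal D^a\tau,\mathcal D^{2k-5-a}\tau\rangle\Big),
\]
and that of $E_k$ is the same expression with $\mathcal D_0$. All the forms $\mathcal D^a\tau$ which occur have degree $0$ or $1$. So $\dot{\mathcal D}$ may be replaced by its compression $\dot{\mathcal D}_0$, and the two expressions agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-ES}]
The maps $W$ and $\varphi^J$ satisfy the hypothesis of Lemma \ref{Lem-ES}. Indeed, at each point either \eqref{flat} applies or the target metric is Euclidean near the image. Hence $W$ is ES-$k$-harmonic. By \eqref{errors}, both first variations of $E_k^{ES}$ at $\varphi^J$ tend to zero. The integrand of $E_k^{ES}$ is again the squared norm of a polynomial with $k$ derivatives in each term. So we can pass to the limit as in Step 4, and $\varphi$ is a stationary ES-$k$-harmonic map.
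\end{proof}

\begin{thebibliography}{99}

\bibitem{An} G. Angelsberg, A monotonicity formula for stationary biharmonic maps, \emph{Math. Z.} 252 (2006), 287--293.

\bibitem{AP} G. Angelsberg and D. Pumberger, A regularity result for polyharmonic maps with higher integrability, \emph{Ann. Global Anal. Geom.} 35 (2009), 63--81.

\bibitem{Be} F. Bethuel, On the singular set of stationary harmonic maps, \emph{Manuscripta Math.} 78 (1993), 417--443.

\bibitem{Br} V. Branding, The stress-energy tensor for polyharmonic maps, \emph{Nonlinear Anal.} 190 (2020), 111616.

\bibitem{BMOR2} V. Branding, S. Montaldo, C. Oniciuc and A. Ratto, Higher order energy functionals, \emph{Adv. Math.} 370 (2020), 107236.

\bibitem{BMOR} V. Branding, S. Montaldo, C. Oniciuc and A. Ratto, Unique continuation properties for polyharmonic maps between Riemannian manifolds, arXiv:2101.01066.

\bibitem{BO} V. Branding and C. Oniciuc, Unique continuation theorems for biharmonic maps, \emph{Bull. Lond. Math. Soc.} 51 (2019), 603--621.

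\bibitem{CWY} S.-Y. A. Chang, L. Wang and P. C. Yang, A regularity theory of biharmonic maps, \emph{Comm. Pure Appl. Math.} 52 (1999), 1113--1137.

\bibitem{ES} J. Eells and J. H. Sampson, Variational theory in fibre bundles, in \emph{Proc. U.S.--Japan Seminar in Differential Geometry (Kyoto, 1965)}, 22--33.

\bibitem{Ev} L. C. Evans, Partial regularity for stationary harmonic maps into spheres, \emph{Arch. Rational Mech. Anal.} 116 (1991), 101--113.

\bibitem{GS} A. Gastel and C. Scheven, Regularity of polyharmonic maps in the critical dimension, \emph{Comm. Anal. Geom.} 17 (2009), 185--226.

\bibitem{JLY} W. Jiang, C. Li and W. Yu, Prescribed singular sets for stationary harmonic maps, arXiv:2609.21443.

\bibitem{JK} Z. Jin and J. L. Kazdan, On the rank of harmonic maps, \emph{Math. Z.} 207 (1991), 535--537.

\bibitem{Ka} J. L. Kazdan, Unique continuation in geometry, \emph{Comm. Pure Appl. Math.} 41 (1988), 667--681.

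\bibitem{KN} C. E. Kenig and N. Nadirashvili, A coun\-ter\-example in unique continuation, \emph{Math. Res. Lett.} 7 (2000), 625--630.

\bibitem{Ma} S. Maeta, $k$-harmonic maps into a Riemannian manifold with constant sectional curvature, \emph{Proc. Amer. Math. Soc.} 140 (2012), 1835--1847.

\bibitem{Mo} R. Moser, A variational problem pertaining to biharmonic maps, \emph{Comm. Partial Differential Equations} 33 (2008), 1654--1689.

\bibitem{Ri} T. Rivi\`ere, Everywhere discontinuous harmonic maps into spheres, \emph{Acta Math.} 175 (1995), 197--226.

\bibitem{Sa} J. H. Sampson, Some properties and applications of harmonic mappings, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 11 (1978), 211--228.

\bibitem{Sche} C. Scheven, An optimal partial regularity result for minimizers of an intrinsically defined second-order functional, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 1585--1605.

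\bibitem{Scho} R. Schoen, Analytic aspects of the harmonic map problem, in \emph{Seminar on Nonlinear Partial Differential Equations}, MSRI Publ. 2, Springer, 1984, 321--358.

\bibitem{Si} L. Simon, Stable minimal hypersurfaces in $\R^{N+1+\ell}$ with singular set an arbitrary closed $K\subset\{0\}\times\R^\ell$, \emph{Ann. of Math.} (2) 197 (2023), 1205--1234.

\bibitem{St} M. Struwe, Partial regularity for biharmonic maps, revisited, \emph{Calc. Var. Partial Differential Equations} 33 (2008), 249--262.

\bibitem{Wa} C. Wang, Stationary biharmonic maps from $\R^m$ into a Riemannian manifold, \emph{Comm. Pure Appl. Math.} 57 (2004), 419--444.

\bibitem{Wh} B. White, Nonunique tangent maps at isolated singularities of harmonic maps, \emph{Bull. Amer. Math. Soc.} 26 (1992), 125--129.

\bibitem{Zi} D. Ziener, Nonconstant weakly harmonic maps with constant trace, arXiv:2609.14760.

\end{thebibliography}

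\end{document}
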